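\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand{\mc}[1]{\mathcal #1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bernstein-Walsh inequalities over graphs]{Bernstein-Walsh inequalities over graphs of entire and modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an entire function of order $\rho$ and completely regular growth, with indicator $1$, $\cos\rho\theta$ or $|\cos\rho\theta|$. Examples are $1/\Gamma$, Riemann's $\xi$ and the Bessel function $J_0$. We prove that the functions $P(z,f(z))$, with $P$ of degree at most $n$ in each variable, behave asymptotically like polynomials of degree $n^2$ in one variable. They satisfy the same Bernstein-Walsh inequality and the same approximation theorem. In a fixed disk they have at most $(1+o(1))n^2$ zeros, and they interpolate arbitrary data at $(1-o(1))n^2$ points. The transcendence measure of $f$ satisfies
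$$\log E_n\sim \frac1\rho\,n^2\log n .$$
No differential or functional equation is assumed. The results extend to curves in any dimension whose coordinates have separated orders. We also find the exact asymptotics of the transcendence measure and of the number of zeros for the modular function $j$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Delta^\ell$ for the closed unit polydisk in $\C^\ell$, and $\mc Q_n(\ell)$ for the space of polynomials on $\C^\ell$ of degree at most $n$ \emph{in each variable}. For a function of one variable we put $\|F\|_r=\max_{|z|\le r}|F(z)|$. Let ${\bf f}=(f_1,\dots,f_\ell)$ be an entire curve with algebraically independent coordinates. We consider the space
$$W_n=W_n({\bf f})=\{P\circ{\bf f}:P\in\mc Q_n(\ell)\},$$
of dimension $(n+1)^\ell$, and the transcendence measure
$$E_n({\bf f})=\sup\{\|P\|_{\Delta^\ell}:P\in\mc Q_n(\ell),\ \|P\circ{\bf f}\|_1\le1\},\qquad e_n({\bf f})=\log E_n({\bf f}).$$
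Let $Z_n(r)$ be the largest number of zeros, with multiplicity, of a nonzero $F\in W_n$ in $|z|\le r$.

By linear algebra, some nonzero $F\in W_n$ vanishes to order at least $n^\ell$ at the origin. So the most one can ask is that $W_n$ obey the Bernstein-Walsh inequality for polynomials of degree about $n^\ell$. We say that $\bf f$ is \emph{extremal up to $\gamma$}, where $0<\gamma\le\infty$, if for every $T>1$, every $\gamma'<\gamma$ and all large $n$,
\begin{equation}\label{eqn:BW}
\|F\|_s\le (s/r)^{Tn^\ell}\|F\|_r\qquad (F\in W_n,\ 0<r\le s\le n^{\gamma'}).
\end{equation}
Algebraic independence of the coordinates is part of this definition.

Exact results of this kind are known for exponential curves. If $F$ is an exponential sum with $D$ frequencies of modulus at most $\omega$, Tijdeman \cite{Ti71} proved that $\|F\|_{2r}\le 2^De^{3\omega r}\|F\|_r$. By the three circles theorem, $(e^z,e^{x_1z},\dots,e^{x_dz})$ is therefore extremal up to $d$ when $1,x_1,\dots,x_d$ are linearly independent over $\Z$. For polynomials of total degree $n$, the leading term of $e_n$ was found by Coman and Poletsky for $(z,e^z)$ in \cite{CP03} and for $(e^z,e^{xz})$ in \cite{CP10}, and by Kadyrov and Lawrence \cite{KL16} for every $d$. The last two results assume Diophantine frequencies. All of them rest on the linear differential equation with constant coefficients satisfied by $P\circ{\bf f}$.

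For the graph of a general entire function of finite positive order, Coman and Poletsky \cite{CP07} proved that $e_n=O(n^2\log n)$ and $Z_n(r)=O(n^2)$ along a sequence of degrees. Under a regularity condition, which covers Riemann's $\zeta$ and $\xi$, they obtained this for all degrees. Their constants are very large. Brudnyi \cite{Br18} proved inequalities with polynomial exponents for graphs in higher dimensions. As far as we know, the leading terms have not been determined for functions such as $\Gamma$ or $\xi$. We show that growth alone can force the exact behavior of the exponential curves.

Let $\rho>0$, and let $V$ be a positive continuous increasing function with $V(tr)/V(r)\to t^\rho$ as $r\to\infty$, for each $t>0$. An entire function $f$ has \emph{completely regular growth} of order $\rho$ if, for some such $V$,
\begin{equation}\label{eqn:crg}
\frac{\log|f(Rz)|}{V(R)}\longrightarrow u(z)=|z|^\rho h(\arg z)\not\equiv0\quad\text{in }L^1_{loc}(\C)\text{ as }R\to\infty
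\end{equation}
(see \cite{Az09,Le80}). The \emph{indicator} $h$ is then continuous. We call $f$ \emph{balanced} if, up to a rotation and a positive factor, $h$ is one of
$$1,\qquad \cos\rho\theta\quad(\rho\in\N),\qquad |\cos\rho\theta|\quad(2\rho\in\N).$$
The first class contains the Weierstrass $\sigma$-function of the square lattice. The second contains $1/\Gamma$ and the Barnes $G$-function. The third contains $\xi$, the Bessel function $J_0$, and the Fourier transform of every measure whose support has convex hull $[-1,1]$.

\begin{thm}\label{thm:main}
If $f$ is balanced of order $\rho$, then the curve $(z,f(z))$ is extremal up to $1/\rho$, and
$$e_n(z,f)=\Big(\frac1\rho+o(1)\Big)n^2\log n.$$
\end{thm}

The exact exponent in \eqref{eqn:BW} has consequences that a bound $O(n^\ell)$ does not give. It makes $W_n$ asymptotically a Chebyshev system, and it yields the Bernstein-Walsh approximation theorem with the dimension in place of the degree.

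\begin{thm}\label{thm:approx}
Let ${\bf f}=(z,f_2,\dots,f_\ell)$, $\ell\ge2$, be extremal up to some $\gamma>0$.
\begin{enumerate}
\item[(a)] Fix $r>0$ and $0<\epsilon<1$. For all large $n$ we have $Z_n(r)<(1+\epsilon)n^\ell$, and every Hermite interpolation problem with at most $(1-\epsilon)n^\ell$ conditions in $|z|\le r$ has a solution in $W_n$.
\item[(b)] A continuous function $\phi$ on $|z|\le1$ is the restriction of a function holomorphic in $|z|<R$, where $R>1$, if and only if
$$\limsup_{n\to\infty}\Big(\inf_{F\in W_n}\|\phi-F\|_1\Big)^{1/n^\ell}\le\frac1R.$$
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is the case ${\bf g}=(z)$ of the next result, which allows us to add coordinates one at a time.

\begin{thm}\label{thm:higher}
Let $f$ be balanced of order $\rho$, and let ${\bf g}:\C\to\C^m$ be extremal up to some $\gamma>m/\rho$. Then $({\bf g},f)$ is extremal up to $m/\rho$. If moreover the coordinates of $\bf g$ have order at most $\rho$ and $e_n({\bf g})=o(n^{m+1}\log n)$, then
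$$e_n({\bf g},f)=\Big(\frac m\rho+o(1)\Big)n^{m+1}\log n.$$
\end{thm}

For example, let $f_1,\dots,f_d$ be balanced, with orders satisfying $\rho_1<\rho_2/2<\dots<\rho_d/d$. By induction, Theorem~\ref{thm:approx} applies to $(z,f_1,\dots,f_d)$, and
$$e_n(z,f_1,\dots,f_d)\sim\frac d{\rho_d}\,n^{d+1}\log n.$$
If ${\bf x}\in[-1,1]^d$ is Diophantine, then $e_n(e^z,e^{x_1z},\dots,e^{x_dz})=O(n^{d+1}\log n)$ by \cite[Theorem 1.2]{KL16}. Hence, for any balanced $f$ of order $\rho>1+1/d$,
$$e_n(e^z,e^{x_1z},\dots,e^{x_dz},f)\sim\frac{d+1}\rho\,n^{d+2}\log n.$$

For other indicators we obtain explicit bounds, but not the exact constant.

\begin{thm}\label{thm:zeta}
Let $f$ have completely regular growth of order $\rho$. Put $\kappa=e\max h/\bar h$, where $\bar h$ is the mean value of $\max(h,0)$. Then for the curve $(z,f(z))$ and fixed $r$,
$$1\le\frac{Z_n(r)}{n^2}\le\kappa+o(1),\qquad 1-o(1)\le\frac{\rho\,e_n}{n^2\log n}\le\kappa+o(1).$$
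For $f(z)=(z-1)\zeta(z)$ the same holds with $\rho=1$ and $\kappa=\pi/2$.
\end{thm}

We do not know whether $\pi/2$ can be replaced by $1$. Our method also does not give the exact constants for polynomials of bounded total degree.

We now turn to functions with a natural boundary. Let $\Lambda$ be a Fuchsian group of finite covolume acting on the open unit disk $\D$. By a \emph{Hauptmodul} we mean a holomorphic function on $\D$ whose fibers are exactly the orbits of $\Lambda$. The main example is $j\big(i\frac{1+z}{1-z}\big)$. Zero estimates polynomial in the degree are known for $j$; see \cite{Ar20}. In this setting the factor $\log n$ disappears from the transcendence measure.

\begin{thm}\label{thm:mod}
Let $f$ be a Hauptmodul and $0<r<1$. Then for the curve $(z,f(z))$ we have $Z_n(r)\sim n^2$, and
$$\log\sup\{\|P\|_{\Delta^2}:P\in\mc Q_n(2),\ \|P(z,f(z))\|_r\le1\}\sim n^2\log\frac1r.$$
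\end{thm}

The idea of recovering $P(\cdot,a)$ by interpolation at the solutions of $f(z)=a$ is due to Coman and Poletsky \cite{CP03b,CP07}, who take $|a|=1$. We normalize $P$ by a weight in the second variable and choose $a$ where the weighted norm is attained. The weight comes from an explicit solution of an obstacle problem. It is designed so that, wherever $a$ falls, there are just enough solutions of $f(z)=a$ at which $P(z,f(z))$ is small.

The upper bounds for entire curves are proved in \S~\ref{sec:upper}. In \S~\ref{sec:lower} we finish the proofs of Theorems~\ref{thm:main}--\ref{thm:zeta}, and \S~\ref{sec:mod} treats Theorem~\ref{thm:mod}.

\section{Upper estimate}\label{sec:upper}

Riesz measures are normalized by $dd^c\log|z|=\delta_0$, and the constant $-\infty$ counts as subharmonic. We use the following compactness theorem \cite[Theorem 4.1.9]{Ho83}. A sequence of subharmonic functions $G_n$ on $\C$ that is locally uniformly bounded above has a subsequence converging to a subharmonic $G$, either in $L^1_{loc}$ or locally uniformly to $G\equiv-\infty$. Along it, $\limsup\max_K(G_n-\psi)\le\max_K(G-\psi)$ for $K$ compact and $\psi$ continuous (Hartogs' lemma).

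Let $u$ be as in \eqref{eqn:crg}, and put $\mu_c=dd^c\max(u,c)$ for $c\in\R$. A \emph{$T$-barrier} for $u$ consists of a continuous function $\Phi:\R\to\R$ and a compact interval $I$, possibly a point, with the following properties.
\begin{enumerate}
\item[(B1)] $\Phi(c)$ is nonincreasing to the left of $I$, and $\Phi(c)-c$ is nondecreasing to the right of $I$.
\item[(B2)] If $G$ is subharmonic on $\C$, $G\le\Phi\circ u$, and $G\le T\log|z|+O(1)$ near $0$, then $\mu_c(\{G<\Phi(c)\})>1$ for every $c\in I$.
\end{enumerate}
The main estimate is the following.

\begin{prop}\label{prop:upper}
Let $f$ satisfy \eqref{eqn:crg}, and suppose that $u$ has a $T$-barrier. Let ${\bf g}:\C\to\C^m$ be extremal up to some $\gamma>m/\rho$. Then the coordinates of ${\bf f}=({\bf g},f)$ are algebraically independent, and \eqref{eqn:BW} holds for $\bf f$ with this $T$, for every $\gamma'<m/\rho$ and all large $n$. Moreover,
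$$e_n({\bf f})\le e_n({\bf g})+\Big(\frac{Tm}\rho+o(1)\Big)n^{m+1}\log n.$$
\end{prop}

We begin with the barriers.

\begin{lem}\label{lem:barrier}
If $f$ is balanced, there is a $T$-barrier for every $T>1$. In both cases of Theorem~\ref{thm:zeta}, there is a $T$-barrier for every $T>\kappa$.
\end{lem}

\begin{proof}
We may rotate $z$ and multiply $V$ by a constant, so we assume $\max h=1$. Let $G$ be as in (B2). In Cases 1--3 we fix $t$ with $1<t<T$.

\emph{Case 1: $u=|z|^\rho$.} Define $r_0<r_1$ by $\rho r_0^\rho=t$ and $\rho r_1^\rho=T$. Take $c_0=r_0^\rho$, $I=\{c_0\}$ and $\Phi(c)=\max(c,c_0)$. The maximum principle gives
\begin{equation}\label{eqn:schwarz}
G(z)\le r_1^\rho+T\log(|z|/r_1)\qquad(|z|\le r_1).
\end{equation}
As a function of $\log|z|$, the right side is the tangent at $r_1$ to the strictly convex function $|z|^\rho$. Hence $G<c_0$ on the circle $|z|=r_0$, which has $\mu_{c_0}$-mass $t$.

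\emph{Case 2: $u=\re z^\rho$.} Put $\eta=\rho z^\rho/(2t)$, $S=\{z:|\im\eta|<\pi/2\}$, and
$$\Phi(c)=\frac T\rho\log\cosh\frac{\rho c}{2t}+\frac c2,\qquad H=\frac T\rho\log|\sinh\eta|+\frac u2.$$
The limits of $\Phi'$ at $\pm\infty$ are $\frac12\pm\frac T{2t}$, so (B1) holds for a large interval $I$. The function $H-T\log|z|$ is harmonic in $S$. From the identity
$$|\sinh\eta|^2=\cosh^2(\re\eta)-\cos^2(\im\eta)$$
we see that $\Phi\circ u-H$ is positive in $S$, vanishes on $\partial S$, and tends to $0$ at infinity in $S$. By the maximum principle, $G\le H<\Phi\circ u$ in $S$. The measure $\mu_c$ is the pull-back under $z^\rho$ of $dy/2\pi$ on the line $x=c$. So it is carried by $\{u=c\}$, and $\mu_c(S)=t$. This proves (B2).

\emph{Case 3: $u=|\re z^\rho|$.} Put $\eta=\rho z^\rho/t$, which is defined up to sign, and define $S$ as before. Take
$$\Phi(c)=\frac T\rho\log\cosh\frac{\rho\max(c,0)}t,\qquad H=\frac T\rho\log|\sinh\eta|.$$
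Since $\Phi'\to T/t$ at $+\infty$, (B1) holds with $I=[0,c_1]$ for large $c_1$. Again $G\le H<\Phi\circ u$ in $S$. For $c>0$, the measure $\mu_c$ is carried by the $2\rho$ curves forming $\{u=c\}$, and each has mass $t/(2\rho)$ in $S$. For $c=0$ the same holds with the $2\rho$ rays forming $\{u=0\}$. Thus $\mu_c(S)=t$.

In the remaining two cases we take $\Phi(c)=\max(c,0)$ and $I=\{0\}$.

\emph{Case 4: general $h$.} Since $\Phi\circ u\le|z|^\rho$, inequality \eqref{eqn:schwarz} still holds. So $G<0$ on the disk $|z|^\rho<T/(e\rho)$. By Jensen's formula, this disk has $\mu_0$-mass $\bar hT/e$, which exceeds $1$ when $T>\kappa$.

\emph{Case 5: $f=(z-1)\zeta(z)$.} The functional equation and Stirling's formula give \eqref{eqn:crg} with $V(r)\sim r\log r$ and $u=\max(-\re z,0)$. Here $\mu_0$ is $dy/2\pi$ on the imaginary axis. Put $b=2T$ and $S=\C\setminus\{iy:|y|\ge b\}$. Let $s$ be the branch of $\sqrt{z^2+b^2}$ with positive real part in $S$, and let
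$$H=\frac12\re(s-z)+T\log\Big|\frac z{b+s}\Big|.$$
Then $H-T\log|z|$ is harmonic in $S$, and $H-u$ tends to $0$ at the slits and at infinity. Hence $G\le H$ in $S$. For $z=iy$ with $0<|y|<b$ we have $0<s<b$ and
$$2H=s-\frac b2\log\frac{b+s}{b-s}<0.$$
These points have $\mu_0$-mass $2T/\pi$, which exceeds $1$ when $T>\pi/2$.
\end{proof}

Let $b$ be a polynomial of degree $k$ with all zeros in $|z|\le r$. For $F$ holomorphic on $|z|\le2r$, let $[F]_b$ be the polynomial of degree less than $k$ that is congruent to $F$ modulo $b$. Cauchy's formula for $(F-[F]_b)/b$ on $|z|=2r$ gives
\begin{equation}\label{eqn:hermite}
\|[F]_b\|_r\le5^k\|F\|_{2r}.
\end{equation}
On an extremal curve this can be reversed.

\begin{lem}\label{lem:sample}
Let ${\bf g}:\C\to\C^m$ be extremal up to $\gamma$, and fix $\gamma'<\gamma$ and $\eta>0$. If $n$ is large, $r\le n^{\gamma'}$ and $k\ge(1+\eta)n^m$, then
$$\|F\|_{2r}\le5^k\|[F]_b\|_r\qquad(F\in W_n({\bf g})).$$
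\end{lem}

\begin{proof}
Put $L=[F]_b$. For $B\ge4$, the maximum principle for $(F-L)/b$ gives
\begin{equation}\label{eqn:zeros}
\|F-L\|_{2r}\le\Big(\frac3{B-1}\Big)^k\big(\|F\|_{Br}+B^k\|L\|_r\big).
\end{equation}
Fix $B$ with $(3/(B-1))^{1+\eta}B^{1+\eta/2}\le\frac12$. For large $n$ we have $\|F\|_{Br}\le B^{(1+\eta/2)n^m}\|F\|_{2r}$. So the right side of \eqref{eqn:zeros} is at most $\frac12\|F\|_{2r}+4^k\|L\|_r$, and $\|F\|_{2r}\le2(2^k+4^k)\|L\|_r$.
\end{proof}

The next lemma selects the value $a$.

\begin{lem}\label{lem:value}
Let $\phi$ be entire, let $q$ be a nonzero polynomial of degree at most $n$, and let $A,\varrho>0$. There is $a$ with $|a|\le\varrho$ such that
\begin{enumerate}
\item[(i)] $|q(a)|\ge e^{-8n}\|q\|_\varrho$;
\item[(ii)] the nonnegative function $\log\frac{|\phi|+\varrho}{|\phi-a|}$ has integral at most $8\pi A^2$ over $|z|\le A$;
\item[(iii)] $|\phi'(z)|>\varrho/(2A)$ whenever $|z|\le A$ and $\phi(z)=a$.
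\end{enumerate}
\end{lem}

\begin{proof}
Choose $a$ uniformly at random in $|a|\le\varrho$. For any $w\in\C$, the mean of $\log|w-a|$ is at least $\log\max(|w|,\varrho)-\frac12$. So $\log\frac{|w|+\varrho}{|w-a|}$ is nonnegative and has mean less than $2$. Apply this to the roots of $q$ and to $w=\phi(z)$. By Markov's inequality, each of (i) and (ii) fails with probability at most $\frac14$. The image under $\phi$ of $\{|z|\le A,\ |\phi'|\le\varrho/(2A)\}$ has area at most $\pi\varrho^2/4$, so (iii) also fails with probability at most $\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $D=n^m$ and $N=n^{m+1}$. Define $R$ by $V(R)=D$, so that $R=n^{m/\rho+o(1)}$. Let $P_n\in\mc Q_n(m+1)$ be arbitrary nonzero polynomials, for $n$ in an infinite set. It is enough to prove the required inequalities for $P_n$ along a subsequence. Set
$$Q_n(z,w)=P_n({\bf g}(Rz),w),\qquad \phi_n(z)=f(Rz),\qquad F_n(z)=Q_n(z,\phi_n(z)),$$
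and
$$p_n(c)=\frac1N\log\max\{|Q_n(z,w)|:|z|\le1,\ |w|\le e^{Dc}\}.$$
The function $p_n$ is finite and nondecreasing. Since $\deg_wQ_n\le n$, the function $p_n(c)-c$ is nonincreasing. By (B1), $p_n-\Phi$ attains its maximum at some $c_n\in I$. After multiplying $P_n$ by a constant and passing to a subsequence, we have
\begin{equation}\label{eqn:norm}
p_n\le\Phi,\qquad p_n(c_n)=\Phi(c_n),\qquad c_n\to c\in I.
\end{equation}

Fix $A\ge1$. By Hartogs' lemma, $\log|\phi_n|\le D(u+o(1))$ uniformly on $|z|\le A$. As $\bf g$ is extremal up to $\gamma>m/\rho$, we have $\|Q_n(\cdot,w)\|_A\le A^{2D}\|Q_n(\cdot,w)\|_1$ for large $n$ and all $w$. Since $p_n$ is $1$-Lipschitz and $D=o(N)$, it follows that
$$G_n:=\frac1N\log|F_n|\le\Phi\circ u+o(1)$$
locally uniformly. So a subsequence of $G_n$ converges to a subharmonic function $G\le\Phi\circ u$. We claim that
\begin{equation}\label{eqn:claim}
\mu_c(\{G<\Phi(c)\})\le1.
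\end{equation}

Suppose not. The set $\{G<\Phi(c)\}$ is open. So there are $\eta>0$, $A\ge1$ and an open set $\Omega\subset\{|z|<A\}$ such that $\mu_c(\Omega)>1+2\eta$ and $G\le\Phi(c)-2\eta$ on $\overline\Omega$. For large $n$,
\begin{equation}\label{eqn:small}
|F_n|\le e^{N(\Phi(c)-\eta)}\quad\text{on }\Omega.
\end{equation}
Put $\varrho=e^{Dc_n}$, and choose $|z_0|\le1$ with $\|Q_n(z_0,\cdot)\|_\varrho=e^{N\Phi(c_n)}$. Let $a$ be given by Lemma~\ref{lem:value} for $\phi_n$ and $q=Q_n(z_0,\cdot)$. By (i),
\begin{equation}\label{eqn:large}
\|Q_n(\cdot,a)\|_1\ge e^{N\Phi(c_n)-8n}=e^{N(\Phi(c)-o(1))}.
\end{equation}
By (ii) and \eqref{eqn:crg}, $D^{-1}\log|\phi_n-a|\to\max(u,c)$ in $L^1$ on $|z|<A$. Hence the Riesz measures converge weakly there. So for large $n$ the function $\phi_n-a$ has $k=\lceil(1+\eta)D\rceil$ zeros $z_1,\dots,z_k$ in $\Omega$. They are distinct by (iii).

Put $b(z)=\prod(z-z_i)$. On $|z|=A+1$ we have $|b|\ge1$ and $|\phi_n-a|\le e^{O(D)}$. Thus $|(\phi_n-a)/b|\le e^{O(D)}$ inside this circle, and (iii) gives
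$$|b'(z_i)|\ge e^{-O(D)}|\phi_n'(z_i)|\ge e^{-O(D)}.$$
Since $Q_n(z_i,a)=F_n(z_i)$, Lemma~\ref{lem:sample} with $r=AR$ and Lagrange's formula give
$$\|Q_n(\cdot,a)\|_1\le5^k\Big\|\sum_i\frac{F_n(z_i)\,b(z)}{b'(z_i)(z-z_i)}\Big\|_A\le e^{O(D)}\max_i|F_n(z_i)|.$$
As $D=o(N)$, this contradicts \eqref{eqn:small} and \eqref{eqn:large}. So \eqref{eqn:claim} holds.

By (B2), $G\not\equiv-\infty$, and the mass of $dd^cG$ at $0$ is less than $T$. In particular $F_n\not\equiv0$ for large $n$ in the subsequence. Starting from a constant sequence $P_n$, this proves the algebraic independence.

The function $M(t)=\max_{|z|\le t}G$ is convex in $\log t$, and its slope tends to $dd^cG(\{0\})$ as $t\to0$. Fix $t>0$ with $M(2t)-M(t)<T\log2$. By Hartogs' lemma and the $L^1$ convergence, the maximum of $G_n$ on any disk $|z|\le s$ tends to $M(s)$. So for large $n$,
$$\|F_n\|_{2t}\le2^{TN}\|F_n\|_t,\qquad\|F_n\|_t\ge e^{-O(N)}.$$
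The three circles theorem now gives $\|F_n\|_s\le(s/r)^{TN}\|F_n\|_r$ for $0<r\le s\le t$. This is \eqref{eqn:BW} for $P_n\circ{\bf f}$ on all radii up to $tR$, and $tR\ge n^{\gamma'}$ for large $n$.

Finally, taking $r=1/R$ and $s=t$, we get $\log\|P_n\circ{\bf f}\|_1\ge-TN\log R-O(N)$. On the other hand, \eqref{eqn:norm} gives
$$\|P_n\|_{\Delta^{m+1}}\le E_n({\bf g})\max_{|w|\le1}\|Q_n(\cdot,w)\|_{1/R}\le E_n({\bf g})e^{N\Phi(0)}.$$
These two estimates give the bound for $e_n({\bf f})$.
\end{proof}

\section{Lower estimate and approximation}\label{sec:lower}

The lower bound for $e_n$ is the argument of \cite[Proposition 1.3]{CP03}, which is also used in \cite{KL16}.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:higher} and \ref{thm:zeta}]
The curve ${\bf g}=(z)$ is extremal up to $\infty$ and has $e_n=0$. So in all three theorems, the extremality and the upper bounds for $e_n$ follow from Proposition~\ref{prop:upper} and Lemma~\ref{lem:barrier}.

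For the lower bounds, let ${\bf f}=({\bf g},f)$ have coordinates of order at most $\rho$. Choose $P\in\mc Q_n(m+1)$ with $\|P\|_{\Delta^{m+1}}=1$ such that $F=P\circ{\bf f}$ vanishes to order at least $N=n^{m+1}$ at $0$. For $r=n^{\gamma'}$ with $0<\gamma'<m/\rho$,
$$N\log r+\log\|F\|_1\le\log\|F\|_r\le n\sum_i\log^+\|f_i\|_r=o(N).$$
Hence $e_n({\bf f})\ge(\gamma'-o(1))N\log n$, and we let $\gamma'\to m/\rho$.

It remains to bound $Z_n(r)$ in Theorem~\ref{thm:zeta}. Suppose that a nonzero $F\in W_n$ has $k$ zeros in $|z|\le r$. Then \eqref{eqn:zeros} with $L=0$, together with \eqref{eqn:BW}, gives $k\log\frac{B-1}3\le Tn^2\log B$ for fixed $B$, fixed $T>\kappa$ and large $n$. Now let $B\to\infty$ and $T\to\kappa$.
\end{proof}

For Theorem~\ref{thm:approx} we need interpolation with bounds. The idea is the duality behind the Cayley-Bacharach theorem: a functional that annihilates $W_n$ makes $W_j$ orthogonal to $W_{n-j}$.

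\begin{prop}\label{prop:interp}
Let $\bf f$ be as in Theorem~\ref{thm:approx} and $0<\epsilon<1$. There is a constant $C_0$ such that the following holds for every $r>0$ and all $n\ge n_0(r)$. If $b$ is a polynomial of degree at most $(1-\epsilon)n^\ell$ with zeros in $|z|\le r$, and $\phi$ is entire, then there is $F\in W_n$ with
$$F\equiv\phi\pmod b,\qquad\|F\|_{2r}\le e^{C_0n^\ell}\|\phi\|_{2r}.$$
\end{prop}

\begin{proof}
For a linear functional $\lambda$ on the entire functions, let $\|\lambda\|_s$ be the norm dual to $\|\cdot\|_s$. For $k\ge1$, call the triple $(k,r,\delta)$ \emph{bad} if there is $\lambda\ne0$ that vanishes on all multiples of some polynomial of degree $k$ with zeros in $|z|\le r$, and satisfies
\begin{equation}\label{eqn:bad}
|\lambda(F)|\le\delta\|\lambda\|_{2r}\|F\|_{2r}\qquad(F\in W_n).
\end{equation}
A bad triple stays bad if $k$ or $\delta$ is increased, and every triple with $\delta\ge1$ is bad. Put $k_0=\lfloor(1-\epsilon)n^\ell\rfloor$. By duality in the finite dimensional quotient by $b$, it suffices to show that $\delta\ge e^{-C_0n^\ell}$ whenever $(k_0,r,\delta)$ is bad.

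Define $\theta$ by $(1-\theta)^\ell=1-\epsilon$, and fix $0<\gamma'<\gamma$ and a small $\eta\in(0,\theta^\ell/2)$. Below, $C$ denotes absolute constants.

\emph{Claim.} Let $n$ be large, $n<k\le k_0$ and $r\le n^{\gamma'/(2\ell)}$. If $(k,r,\delta)$ is bad, then so is $(k',3r,C^k\delta)$, where
$$k'=\big\lfloor\max\big(2\eta k,\ k-\tfrac12\theta^\ell n^\ell\big)\big\rfloor<k.$$

To simplify notation, rescale $z$ so that $r=1$. Let $\lambda$ and the polynomial $b$ be as in the definition, with $\|\lambda\|_2=1$. We have $\lambda(F)=\lambda([F]_b)$, and this formula extends $\lambda$ to functions holomorphic on $|z|\le2$. By \eqref{eqn:hermite}, it also shows that $\|\lambda\|_6\ge C^{-k}$.

Let $j$ be the largest integer with $(1+\eta)j^\ell\le k$, and put $j'=\min(j,\lfloor\theta n\rfloor)$. Then $j+j'\le n$. In the space $\mc A$ of polynomials of degree less than $k$, let $X$ and $Y$ be the images of $W_j$ and $W_{j'}$ under $F\mapsto[F]_b$. Both $j$ and $j'$ exceed $n^{1/(2\ell)}$, so Lemma~\ref{lem:sample} applies to both maps. Hence they are injective, and
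$$\dim X\ge(1-\eta)k,\qquad\dim Y\ge\min\big((1-\eta)k,\ \theta^\ell n^\ell\big).$$
So the codimensions of $X$ and $Y$ in $\mc A$ add up to at most $k'$. Since $W_jW_{j'}\subset W_n$, Lemma~\ref{lem:sample} and \eqref{eqn:bad} also give
$$|\lambda(xy)|\le25^k\delta\|x\|_1\|y\|_1\qquad(x\in X,\ y\in Y).$$

Let $Y^\perp\subset\mc A$ be the orthogonal complement of $Y$ for the $L^2$ product on the unit circle. By counting dimensions, there is a nonzero $x\in X$ of degree at most $k'$ with $\lambda(xy)=0$ for all $y\in Y^\perp$. Normalize it so that $x=b_1b_2$, where $b_1$ is monic with zeros in $|z|\le3$, while $b_2$ has no zeros there and $b_2(0)=1$. Then $\|x\|_1\le C^k$, and $|b_2|\ge3^{-k}$ on $|z|\le2$. Decomposing $[y]_b$ along $Y\oplus Y^\perp$ and using \eqref{eqn:hermite}, we get
$$|\lambda(xy)|\le C^k\delta\|y\|_2$$
for every $y$ holomorphic on $|z|\le2$.

Define $\lambda_1(F)=\lambda([F]_{b_1})$. This functional vanishes on the multiples of $b_1$. For entire $F$, the function $y=(F-[F]_{b_1})/x$ satisfies $\|y\|_2\le C^k\|F\|_6$. Therefore $\|\lambda-\lambda_1\|_6\le C^k\delta$, and
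$$|\lambda_1(F)|\le C^k\delta\|F\|_6\qquad(F\in W_n).$$
If $\delta\le C_1^{-k}$ for a large absolute constant $C_1$, then also $\|\lambda_1\|_6\ge\frac12\|\lambda\|_6\ge C^{-k}$, and the claim follows. If $\delta>C_1^{-k}$, the claim is trivial.

Now start from a bad triple $(k_0,r,\delta)$ and apply the claim until $k\le n$. This takes at most $O(1)+\ell\log n/\log\frac1{2\eta}$ steps, and the successive values of $k$ have sum $O(n^\ell)$. Both implied constants are independent of $r$. If $\eta$ is small enough in terms of $\gamma'$ and $\ell$, the radii stay below $n^{\gamma'/(2\ell)}$ for $n\ge n_0(r)$, so every step is allowed.

We arrive at a bad triple $(k,r',e^{O(n^\ell)}\delta)$ with $k\le n$. For the corresponding $\lambda$ and $b$, every $[F]_b$ lies in $W_n$, because $z$ is a coordinate of $\bf f$. So \eqref{eqn:hermite} and \eqref{eqn:bad} give $1\le C^ne^{O(n^\ell)}\delta$, as required.
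\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Part (a) follows from Lemma~\ref{lem:sample} and Proposition~\ref{prop:interp}.

For (b), let $\phi$ be holomorphic in $|z|<R$, and let $0<\epsilon<\frac12$. Let $q_n$ be its Taylor polynomial of order $\lfloor(1-2\epsilon)n^\ell\rfloor$, so that
$$\limsup\|\phi-q_n\|_1^{1/n^\ell}\le R^{-(1-2\epsilon)}.$$
Apply Proposition~\ref{prop:interp} to $q_n$, with $b=z^k$, $k=\lfloor(1-\epsilon)n^\ell\rfloor$ and $r\ge1$. We obtain $F\in W_n$ with
$$\|F-q_n\|_1\le(2r)^{-k}\|F-q_n\|_{2r}\le(2r)^{1-\epsilon n^\ell}\big(1+e^{C_0n^\ell}\big)\|q_n\|_1.$$
As $C_0$ does not depend on $r$, we can fix $r$ so that this is at most $R^{-n^\ell}$ for large $n$. Letting $\epsilon\to0$ gives the stated rate.

Conversely, suppose that the rate holds. Let $F_n\in W_n$ be best approximations to $\phi$, and let $1<s<R$. By \eqref{eqn:BW},
$$\limsup\|F_{n+1}-F_n\|_s^{1/n^\ell}\le s/R<1.$$
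So $F_n$ converges locally uniformly in $|z|<R$ to an extension of $\phi$.
\end{proof}

\section{Modular functions}\label{sec:mod}

Let $dA=4(1-|z|^2)^{-2}dx\,dy$, so that $dd^c\log(1-|z|^2)=-dA/2\pi$. Let $v$ be the area of $\Lambda\backslash\D$. We use the equidistribution of orbits in sectors (see \cite{Ni83,RT10}): if $z_*$ has trivial stabilizer and $J$ is an arc of length $|J|$, then
\begin{equation}\label{eqn:lattice}
\#\{z\in\Lambda z_*:|z|\le r,\ \arg z\in J\}\sim\frac{|J|}{v(1-r)}\qquad(r\to1).
\end{equation}

\begin{prop}\label{prop:mod}
Let $f$ be a Hauptmodul and $0<r<1$. Let $\mu$ be a positive measure of mass $T>1$ with compact support in $|z|<r$, and put
$$g(z)=\int\log\Big|\frac{z-t}{1-\bar tz}\Big|\,d\mu(t).$$
There is no infinite sequence of $P_n\in\mc Q_n(2)$ with $\|P_n\|_{\Delta^2}=1$ such that $F_n=P_n(z,f(z))$ satisfies $\log|F_n|\le n^2(g+o(1))$ uniformly on $|z|=r$.
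\end{prop}

\begin{proof}
Suppose that such a sequence exists. We first construct the weights. As $|z|\to1$ we have $-g(z)\sim k(\arg z)(1-|z|)$ uniformly, where
$$k(\theta)=\int\frac{1-|t|^2}{|e^{i\theta}-t|^2}\,d\mu(t)$$
is smooth and positive, with mean value $T$. Let $\sigma$ be the probability measure $k\,d\theta/(2\pi T)$ on the unit circle. Its potential $U(z)=\int\log|z-t|\,d\sigma(t)$ is continuous on $\C$ and harmonic in $\D$. Let $\omega$ be the sum of $\log(1-|z|^2)$ and the harmonic extension of $\log(k/2)$. Then $\omega=\log|g|+o(1)$ as $|z|\to1$.

The function $f$ carries the area of $\Lambda\backslash\D$ to a measure $\alpha$ of mass $v$ on $f(\D)$. This measure is smooth off the finitely many critical values. Choose a compact set $L\subset f(\D)$ without critical values such that $\alpha(L)>v/T$. Put
$$\varphi(w)=\frac1{\alpha(L)}\int_L\log|w-a|\,d\alpha(a),\qquad\beta=\frac{2\pi}{\alpha(L)}.$$
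Then $\varphi$ is continuous, harmonic off $L$, and equal to $\log^+|w|+O(1)$. Since $dd^c(\varphi\circ f)\le dA/\alpha(L)$, the function $\varphi\circ f+\beta\omega$ is superharmonic. As $2\pi T/(v\beta)>1$, we can choose $\beta<s_1<s_2$ with
$$\tau:=\frac{2\pi T}v\Big(\frac1{s_1}-\frac1{s_2}\Big)>1.$$

For a polynomial $q$ put $\|q\|^*=\max_{|z|\le1}|q|e^{-\tau nU}$. The function $\log\|P_n(\cdot,w)\|^*-n\varphi(w)$ is upper semicontinuous, bounded above, and subharmonic off $L$. So it attains its maximum at some $a_n\in L$. Multiplying $P_n$ by a factor $e^{O(n)}$, which does not affect the hypothesis on $F_n$, we make this maximum $0$. Then
$$H_n:=\log|F_n|-n\varphi\circ f-\tau nU\le0,$$
and $H_n-n\beta\omega$ is subharmonic in $\D$.

For a suitable sequence $\epsilon_n\to0$, the function
$$H_n-n\beta\omega-(1-\epsilon_n)n^2g$$
is nonpositive on $|z|=r$. On $\{g=-\beta/n\}$ it is at most $n\beta\log(n/\beta)+n\beta+o(n)$. By the maximum principle, the latter bound holds throughout $\{|z|>r,\ g<-\beta/n\}$. At a point where $g=-s/n$ with $s_1\le s\le s_2$, this says
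\begin{equation}\label{eqn:depth}
H_n\le n\Big(\beta\log\frac s\beta+\beta-s\Big)+o(n)\le-\eta n
\end{equation}
for some fixed $\eta>0$ and all large $n$.

Let $z_1,\dots,z_M$ be the solutions of $f(z)=a_n$ with $s_1\le n|g(z)|\le s_2$. After passing to a subsequence, $f^{-1}(a_n)$ is the orbit of a point that converges to a point $z_*$ with trivial stabilizer. So this orbit is obtained from $\Lambda z_*$ by moving each point a hyperbolic distance $o(1)$. Applying \eqref{eqn:lattice} on short arcs, we get
\begin{equation}\label{eqn:equi}
\frac1n\sum_i\delta_{z_i}\longrightarrow\tau\sigma\quad\text{weakly on }\overline\D.
\end{equation}
In particular $M>n$ for large $n$.

The points $z_i$ are uniformly separated in the hyperbolic metric, and $1-|z_i|\asymp1/n$. So the $l$th nearest neighbor of any $z_i$ is at distance at least $cl/n$ from it, for a fixed $c>0$. For any $\delta>0$ this gives
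$$\sum_{l\ne i}\log^+\frac\delta{|z_i-z_l|}\le\frac{\delta n}c.$$
Apply \eqref{eqn:equi} to the continuous kernel $\log\max(|z-t|,\delta)$, and then let $\delta\to0$. We obtain, uniformly in $i$ and in $|z|\le1$,
$$\prod_{l\ne i}|z-z_l|\le e^{\tau nU(z)+o(n)},\qquad\prod_{l\ne i}|z_i-z_l|\ge e^{\tau nU(z_i)-o(n)}.$$
The polynomial $P_n(\cdot,a_n)$ has degree less than $M$ and takes the value $F_n(z_i)$ at $z_i$. Lagrange's formula and \eqref{eqn:depth} now give
$$e^{n\varphi(a_n)}=\|P_n(\cdot,a_n)\|^*\le e^{o(n)}\max_i|F_n(z_i)|e^{-\tau nU(z_i)}\le e^{n\varphi(a_n)-\eta n+o(n)},$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $P\in\mc Q_n(2)$ with $\|P\|_{\Delta^2}=1$, and put $F=P(z,f(z))$. For fixed $r'<1$ we have $\|F\|_{r'}\le e^{O(n)}$.

Proposition~\ref{prop:mod} with $\mu=T\delta_0$ shows that $\|F\|_r\ge r^{Tn^2}$ for every $T>1$, all large $n$ and all such $P$. If $P$ is chosen so that $F$ vanishes to order at least $n^2$ at $0$, then $\|F\|_r\le(r/r')^{n^2}e^{O(n)}$ for $r<r'<1$. Letting $T\to1$ and $r'\to1$ proves the formula for the transcendence measure.

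We already know that $Z_n(r)\ge n^2$. Suppose that for some $T>1$ and infinitely many $n$, such a function $F_n$ has at least $Tn^2$ zeros in $|z|\le r$. Select $\lceil Tn^2\rceil$ of them. Along a subsequence, their counting measures divided by $n^2$ converge to a measure $\mu$ of mass $T$.

Fix $r<r_1<r'<1$, and divide $F_n$ by the Blaschke product of the disk $|z|<r'$ with these zeros. On $|z|=r_1$ we get
$$\frac1{n^2}\log|F_n(z)|\le\int\log\Big|\frac{r'(z-t)}{r'^2-\bar tz}\Big|\,d\mu(t)+o(1).$$
As $r'\to1$, the integral tends to $g$ uniformly on this circle. This contradicts Proposition~\ref{prop:mod} for the radius $r_1$.
\end{proof}

\end{document}
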